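\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}[2]{\mathbb{D}(#1\Vert #2)}
\newcommand{\V}[1]{\mathbb{V}(#1)}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\intseq}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\pn}{{\otimes n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ph}{\widehat{P}_{\bZ}}
\newcommand{\Pb}{\overline{P}_{\bZ}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{Second-Order Asymptotics in Covert Communication\\ Without Expurgation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

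\begin{abstract}
We give a short, self-contained proof of the theorem of Tahmasbi and Bloch on the second-order asymptotics of covert communication over binary-input discrete memoryless channels, under a maximum probability of error and a relative entropy constraint. The proof includes the first-order optimal key length. We draw a single random codebook of constant weight and let the key permute its coordinates. Chebyshev's inequality then controls the error probability of all codewords at once, so that nothing is expurgated. The adversary's output is within relative entropy $O(1/n)$ of an i.i.d.\ sequence, which reduces covertness to a single-letter calculation. The same code achieves the exact second-order asymptotics for variational distance and for probability of missed detection.
\end{abstract}

\section{Introduction}

A communication is covert if an adversary who monitors the channel cannot reliably tell whether it is taking place. Over $n$ uses of a memoryless channel, this requirement typically limits the message to $O(\sqrt n)$ bits~\cite{BGT}. For discrete memoryless channels (DMCs), the constant in front of $\sqrt n$ was found in~\cite{WWZ,Bloch}, and the key length needed to reach it in~\cite{Bloch}.

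Tahmasbi and Bloch~\cite{TB} determined the next term, of order $n^{1/4}$, when covertness is measured by relative entropy. For variational distance and probability of missed detection, they bounded this term and conjectured that their upper bounds are tight. Their codes use pulse-position modulation (PPM)~\cite{BG}. Because expurgation may destroy covertness, they first show that \emph{every} large subset of a random code is covert, by combining McDiarmid's inequality with a union bound over subsets. They also need detailed moment estimates for the PPM likelihood ratio. Zhang, Zhou, and Li~\cite{ZZL} recently proved the conjecture for variational distance; they keep the coding argument of~\cite{TB} and add a Fourier analysis of the PPM output.

The purpose of this paper is to obtain these results by a simpler route. Specifically, we prove the following.
\begin{itemize}
\item The exact second-order asymptotics for relative entropy, together with the achievability and first-order optimality of the key length (Theorem~\ref{th:D}). This is the main theorem of~\cite{TB}.
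\item The exact second-order asymptotics for variational distance (Theorem~\ref{th:V}), which is the main theorem of~\cite{ZZL}.
\item The formula conjectured in~\cite{TB} for probability of missed detection (Theorem~\ref{th:B}).
\end{itemize}

Two changes account for the simplification. First, all sub-codebooks are permuted copies of one random codebook. Reliability then has to be checked for only one key, and a second moment is enough to do so for every message. Second, we replace PPM by the uniform distribution on words of a given weight. Unlike the PPM ensemble, whose analysis proceeds through $\Theta(\sqrt n)$ blocks, this ensemble can be compared directly with a product of $n$ identical distributions.

Several ingredients are borrowed. Building codes from permuted copies goes back at least to Ahlswede and Dueck~\cite{AD}. The use of Jensen's inequality for resolvability follows~\cite{Hayashi,HK}. Tang and Polyanskiy~\cite{TP} and Han and Niles-Weed~\cite{HNW} showed, in much greater generality, that a random word of fixed composition looks nearly i.i.d.\ through a noisy channel. Lemma~\ref{lm:cw} is a bound of the type found in~\cite{HNW} and starts from the same orthogonal expansion; we finish it by a comparison with the noiseless channel. The threshold decoder and the plan of the converse are those of~\cite{TB}, which builds on~\cite{PPV,WWZ,Bloch}, and the lower bound on the key follows the idea of~\cite[Theorem~3]{Bloch}. No result of these papers is assumed.

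Section~\ref{sec:model} gives the model and the theorems. Section~\ref{sec:generic} contains the arguments common to all metrics, and Section~\ref{sec:specific} treats each metric in turn. Section~\ref{sec:conclusion} concludes.

\section{Model and main results}
\label{sec:model}

\subsection{Notation}

Logarithms are natural, $\intseq{1}{n}\eqdef\{1,\dots,n\}$, $[x]^+\eqdef\max(x,0)$, and $Q(\cdot)$ is the standard Gaussian tail function. For binary words, $\wt(\bx)$ is the number of ones and $\langle\bx,\bx'\rangle\eqdef\sum_i x_ix_i'$. For distributions $P$ and $R$ on a finite set,
\begin{align*}
\D{P}{R}&\eqdef\sum_a P(a)\log\frac{P(a)}{R(a)}, &
\V{P,R}&\eqdef\max_{\calT}\,\bigl(P(\calT)-R(\calT)\bigr),\\
\chi_2(P\Vert R)&\eqdef\sum_a\frac{(P(a)-R(a))^2}{R(a)}, &
\beta_\alpha(R,P)&\eqdef\min_{\calT:R(\calT)\le\alpha}\bigl(1-P(\calT)\bigr).
\end{align*}
We use the standard bounds $2\V{P,R}^2\le\D{P}{R}\le\chi_2(P\Vert R)$ and two classical facts about a sum $S$ of $k$ i.i.d.\ variables. If the summands lie in $[-\kappa,\kappa]$, Hoeffding's inequality gives $\P(S\ge\E S+u)\le e^{-u^2/(2k\kappa^2)}$ for $u\geq 0$. If they have variance $\sigma^2>0$ and third absolute central moment $\mu_3$, the Berry--Esseen theorem gives $|\P(S>\E S+u\sigma\sqrt k)-Q(u)|\le 6\mu_3/(\sigma^3\sqrt k)$ for all real $u$.

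\subsection{Model and main results}

The model is that of~\cite{TB}. An input $x\in\{0,1\}$ produces an output with distribution $P_x$ at the receiver and $Q_x$ at the adversary, on finite alphabets $\mathcal Y$ and $\mathcal Z$. The input $0$ is sent in the absence of communication. We assume $P_1\ll P_0$, $Q_1\ll Q_0$, and $Q_1\ne Q_0$; after deleting unused symbols, $P_0$ and $Q_0$ are positive. Write $P_\bx\eqdef\bigotimes_iP_{x_i}$, $Q_\bx\eqdef\bigotimes_iQ_{x_i}$, and
\[
D_P\eqdef\D{P_1}{P_0},\quad V_P\eqdef\operatorname{Var}_{P_1}\Bigl(\log\frac{P_1}{P_0}\Bigr),\quad D_Q\eqdef\D{Q_1}{Q_0},\quad \chi\eqdef\chi_2(Q_1\Vert Q_0).
\]

\begin{definition}
A code consists of words $\bx_{sw}\in\{0,1\}^n$, indexed by a key $s\in\intseq1K$ and a message $w\in\intseq1M$, and a decoder $\phi:\mathcal Y^n\times\intseq1K\to\intseq1M$. Its maximum probability of error and its output distribution at the adversary are
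\[
P^*_{\rm err}\eqdef\max_{s,w}P_{\bx_{sw}}\{\by:\phi(\by,s)\ne w\},\qquad \Ph\eqdef\frac1{MK}\sum_{s,w}Q_{\bx_{sw}}.
\]
The code is $\epsilon$-reliable if $P^*_{\rm err}\le\epsilon$. We denote by $M_D^*(n,\epsilon,\delta)$, $M_V^*(n,\epsilon,\delta)$, and $M_\beta^*(n,\epsilon,\delta,\alpha)$ the largest $M$ of an $\epsilon$-reliable code that satisfies, respectively,
\[
\D{\Ph}{Q_0^\pn}\le\delta,\qquad \V{\Ph,Q_0^\pn}\le\delta,\qquad \beta_\alpha(Q_0^\pn,\Ph)\ge1-\alpha-\delta.
\]
\end{definition}

\begin{theorem}
\label{th:D}
Let $\epsilon\in\,]0,1[$, $\delta>0$, and $\omega\eqdef\sqrt{2\delta/\chi}$. Then $\log M_D^*(n,\epsilon,\delta)$ equals
\begin{equation}
\label{eq:main}
\omega D_Pn^{\frac12}-\sqrt{\omega V_P}\,Q^{-1}(\epsilon)n^{\frac14}+O(\log n).
\end{equation}
This message length is achieved with any key size such that
\begin{equation}
\label{eq:keyach}
\log K\ge\omega[D_Q-D_P]^+n^{\frac12}+2n^{\frac14}\log n,
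\end{equation}
and with $K=1$ if $D_Q<D_P$. Conversely, if $P_1\ne P_0$, every sequence of such codes with $\log M$ of the form~\eqref{eq:main} has
\begin{equation}
\label{eq:keyconv}
\log K\ge\omega(D_Q-D_P)n^{\frac12}+\sqrt{\omega V_P}\,Q^{-1}(\epsilon)n^{\frac14}-O(\log n).
\end{equation}
\end{theorem}

\begin{theorem}
\label{th:V}
Let $\epsilon,\delta\in\,]0,1[$ and $\omega\eqdef2Q^{-1}\bigl(\frac{1-\delta}2\bigr)/\sqrt\chi$. Then $\log M_V^*(n,\epsilon,\delta)$ equals~\eqref{eq:main}. This is achieved with any $K$ satisfying~\eqref{eq:keyach}, and with $K=1$ if $D_Q<D_P$.
\end{theorem}

\begin{theorem}
\label{th:B}
Let $\epsilon,\alpha\in\,]0,1[$, $\delta\in\,]0,1-\alpha[$, and $\omega\eqdef\bigl(Q^{-1}(1-\alpha-\delta)+Q^{-1}(\alpha)\bigr)/\sqrt\chi$. Then $\log M_\beta^*(n,\epsilon,\delta,\alpha)$ equals~\eqref{eq:main}. This is achieved with any $K$ satisfying~\eqref{eq:keyach}, and with $K=1$ if $D_Q<D_P$.
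\end{theorem}

In each case, it follows that $n^{-1/2}\log M^*\to\omega D_P$ for every $\epsilon$.

\begin{remark}
The key length is stated in~\cite[Theorem~1]{TB} as $(1+\rho)\omega[D_Q-D_P]^+n^{1/2}$ for any $\rho>0$. Theorem~\ref{th:D} gives this whenever $D_Q\ne D_P$. When $D_Q=D_P$, the formula must be read to first order, as $\log K=o(\sqrt n)$: by~\eqref{eq:keyconv}, $K=1$ is impossible if $V_P>0$ and $\epsilon<\frac12$. The key length displayed in~\cite[Theorem~2]{TB} has an extra factor $D_P$ that is absent from its proof, and we take it to be a misprint.
\end{remark}

The proofs run as follows. Let $Q_p\eqdef(1-p)Q_0+pQ_1$, and set
\[
b(\ell)\eqdef\ell D_P-\sqrt{\ell V_P}\,Q^{-1}(\epsilon),
\]
so that~\eqref{eq:main} reads $b(\omega\sqrt n)+O(\log n)$. We construct a reliable code with words of weight $\ell$ and $\log M\approx b(\ell)$, whose output is close to $Q_{\ell/n}^\pn$. We also show that a reliable code with many words of weight at most $\ell$ cannot be much larger. The covertness metric serves only to fix $\ell=\omega\sqrt n+O(1)$.

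If $P_1=P_0$, disjointness of the decoding sets forces $M\le1/(1-\epsilon)$, while $M=1$ is achieved by the all-zero word for any $K$. The theorems are then trivial, so we assume $D_P>0$ from now on.

\section{Covert communication with a generic covertness metric}
\label{sec:generic}

For an integer $0<\ell<n$, let $p\eqdef\ell/n$, let $\bX$ be uniform on the words of weight $\ell$, and let $\Pb\eqdef\E\, Q_\bX$. Let $S^P_\ell$ be a sum of $\ell$ independent copies of $\log\frac{P_1(Y)}{P_0(Y)}$ with $Y\sim P_1$, and define $S^Q_\ell$ in the same way from $Q_1$ and $Q_0$.

\subsection{One-shot achievability analysis}

\begin{lemma}
\label{lm:code}
Let $\theta\eqdef1+\chi_2(P_1\Vert P_0)$ and $B\eqdef\exp(\theta^2p\ell/2)$. For all $M$, $K$, and $\gamma$, there is a code whose words all have weight $\ell$, such that
\begin{align}
P^*_{\rm err}&\le\P(S^P_\ell<\gamma)+3BMe^{-\gamma},\label{eq:rel}\\
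\D{\Ph}{Q_p^\pn}&\le4\Bigl(\E\bigl[S^Q_\ell-\log\tfrac{MK}n\bigr]^++\D{\Pb}{Q_p^\pn}+\tfrac1n\Bigr).\label{eq:res}
\end{align}
\end{lemma}

\begin{IEEEproof}
Draw $M$ copies $\bX_1,\dots,\bX_M$ of $\bX$ and $K$ uniform permutations $\Pi_1,\dots,\Pi_K$ of the coordinates, all independently, and set $\bX_{sw}\eqdef\Pi_s\bX_w$. We show that each bound fails with probability at most $\frac14$.

\emph{Reliability.} Given $s$, the decoder outputs the first $v$ with $P_{\bX_{sv}}(\by)/P_0^\pn(\by)\ge e^\gamma$, or $1$ if there is none. The transmitted word $\bX_{sw}$ fails this test with probability $\P(S^P_\ell<\gamma)$. The ratio $P_1/P_0$ has mean $1$ under $P_0$ and mean $\theta$ under $P_1$. The likelihood ratio of another word $\bX_{sv}$ therefore has mean $\theta^{\langle\bX_{sv},\bX_{sw}\rangle}=\theta^{\langle\bX_v,\bX_w\rangle}$. By Markov's inequality, the error probability of $(s,w)$ is at most
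\[
\P(S^P_\ell<\gamma)+e^{-\gamma}U_w,\qquad\text{where } U_w\eqdef\sum_{v\ne w}\theta^{\langle\bX_v,\bX_w\rangle}.
\]
This bound does not depend on $s$. Any $k$ given coordinates of $\bX$ all equal $1$ with probability at most $p^k$. Expanding the product below thus gives, for every $\bx$ of weight $\ell$,
\[
\E\,\theta^{2\langle\bX,\bx\rangle}=\E\prod_{i:x_i=1}\bigl(1+(\theta^2-1)X_i\bigr)\le\bigl(1+(\theta^2-1)p\bigr)^\ell\le B^2.
\]
Given $\bX_w$, the terms of $U_w$ are independent, so $U_w$ has mean at most $MB$ and variance at most $MB^2$. Chebyshev's inequality gives $\P(U_w>3MB)\le\frac1{4M}$. By a union bound over $w$, \eqref{eq:rel} fails with probability at most $\frac14$.

\emph{Resolvability.} The $N\eqdef MK$ words $\bX_{sw}$ are distributed as $\bX$ and are pairwise independent. To see this, condition on the permutations if the two messages differ, and on $\bX_w$ if both equal $w$. Hence $\E\bigl(\Ph(\bz)\mid\bX_{sw}\bigr)\le Q_{\bX_{sw}}(\bz)/N+\Pb(\bz)$. With $\bZ\sim Q_\bX$ given $\bX$, we obtain
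\begin{align*}
\E\,\D{\Ph}{Q_p^\pn}
&=\frac1N\sum_{s,w}\E\sum_\bz Q_{\bX_{sw}}(\bz)\log\frac{\Ph(\bz)}{Q_p^\pn(\bz)}\\
&\stackrel{(a)}\le\E\log\frac{Q_\bX(\bZ)/N+\Pb(\bZ)}{Q_p^\pn(\bZ)}\\
&\stackrel{(b)}\le\E\Bigl[\log\frac{Q_\bX(\bZ)/N}{Q_0^\pn(\bZ)/n}\Bigr]^++\E\log\frac{Q_0^\pn(\bZ)/n+\Pb(\bZ)}{Q_p^\pn(\bZ)}\\
&\stackrel{(c)}\le\E\bigl[S^Q_\ell-\log\tfrac Nn\bigr]^++\D{\Pb}{Q_p^\pn}+\frac1n.
\end{align*}
Here $(a)$ is Jensen's inequality conditionally on $\bX_{sw}$, $(b)$ uses $u+v\le\max(1,u/u')(u'+v)$, and $(c)$ uses $\log(u'+v)\le\log v+u'/v$ and $\bZ\sim\Pb$. By Markov's inequality, \eqref{eq:res} fails with probability at most $\frac14$.
\end{IEEEproof}

\subsection{Constant-weight distribution}

\begin{lemma}
\label{lm:cw}
If $p\chi\le1$, then $\chi_2(\Pb\Vert Q_p^\pn)\le(p\chi)^2+4\ell(p\chi)^3$.
\end{lemma}

\begin{IEEEproof}
Let $a\eqdef(Q_1-Q_0)/Q_p$, so that $Q_x=\bigl(1+(x-p)a\bigr)Q_p$ for $x\in\{0,1\}$. Then
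\[
\frac{\Pb(\bz)}{Q_p^\pn(\bz)}=\sum_{I\subset\intseq1n}c_I\prod_{i\in I}a(z_i),\qquad\text{where } c_I\eqdef\E\prod_{i\in I}(X_i-p).
\]
Since $a$ has mean zero under $Q_p$, the products are orthogonal under $Q_p^\pn$. Therefore,
\begin{equation}
\label{eq:parseval}
\chi_2(\Pb\Vert Q_p^\pn)=\sum_{k=1}^nu_k\lambda^k,\qquad u_k\eqdef\sum_{|I|=k}\frac{c_I^2}{(p(1-p))^k},\qquad\lambda\eqdef p(1-p)\E_{Q_p}a^2.
\end{equation}
From $Q_p\ge(1-p)Q_0$ we get $\lambda\le p\chi$. Also $c_{\{i\}}=0$ and $c_{\{i,j\}}=-p(1-p)/(n-1)$, so $u_1=0$ and $u_2=\frac n{2(n-1)}\le1$.

The coefficients $u_k$ do not depend on the channel, and the derivation of~\eqref{eq:parseval} applies also to the noiseless channel. In that case $\lambda=1$ and the left-hand side equals $1/\P(J=\ell)-1$, where $J$ is binomial with parameters $(n,p)$. Markov's inequality gives $\P(0\le J<2\ell)\ge\frac12$, and $\ell=np$ is the mode of $J$, so $\P(J=\ell)\ge\frac1{4\ell}$. Thus $\sum_ku_k\le4\ell$, and~\eqref{eq:parseval} is at most $\lambda^2+4\ell\lambda^3$.
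\end{IEEEproof}

\subsection{Asymptotic achievability}

Fix one of Theorems~\ref{th:D}--\ref{th:B} and its constant $\omega$. In the rest of the paper, $n$ is large and
\[
\tfrac12\omega\sqrt n\le\ell\le2\omega\sqrt n.
\]
All estimates are uniform over such $\ell$, over $K$, and over codes. In this range, Lemma~\ref{lm:cw} gives
\begin{equation}
\label{eq:close}
\D{\Pb}{Q_p^\pn}=O(1/n).
\end{equation}
Moreover, there is a constant $c_0$ such that
\begin{equation}
\label{eq:be}
\P\bigl(S^P_\ell<b(\ell)-c_0\bigr)\le\epsilon-\ell^{-\frac12},\qquad
\P\bigl(S^P_\ell>b(\ell)+c_0\bigr)\le1-\epsilon-\ell^{-\frac12}.
\end{equation}
If $V_P=0$, both probabilities vanish. If $V_P>0$, the Berry--Esseen error is $O(\ell^{-1/2})$, whereas shifting the threshold by $c_0$ moves the Gaussian approximation by an amount of order $c_0\ell^{-1/2}$. A large enough $c_0$ therefore gives~\eqref{eq:be}.

\begin{theorem}
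\label{th:ach}
Let $M\eqdef\lceil e^{b(\ell)}/\ell\rceil$ and $\log(MK)\ge\ell D_Q+n^{1/4}\log n$. There is an $\epsilon$-reliable code whose words all have weight $\ell$, such that $\D{\Ph}{Q_p^\pn}=O(1/n)$.
\end{theorem}

\begin{IEEEproof}
Apply Lemma~\ref{lm:code} with $\gamma=b(\ell)-c_0$. Since $B=O(1)$, \eqref{eq:rel} and~\eqref{eq:be} give $P^*_{\rm err}\le\epsilon-\ell^{-1/2}+O(1/\ell)\le\epsilon$. The variable $S^Q_\ell$ is at most $O(\ell)$ and has mean $\ell D_Q$. By Hoeffding's inequality, it exceeds $\log(MK/n)\ge0$ with probability $e^{-\Omega(\log^2n)}$. The expectation in~\eqref{eq:res} is thus $O(1/n)$, and~\eqref{eq:close} completes the proof.
\end{IEEEproof}

\subsection{Converse}

\begin{theorem}
\label{th:conv}
If a fraction at least $\tau>0$ of the $MK$ words of an $\epsilon$-reliable code have weight at most $\ell$, then
\[
\log M\le b(\ell)+c_0+\log\bigl(\sqrt\ell/\tau\bigr).
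\]
\end{theorem}

\begin{IEEEproof}
Some key has at least $\tau M$ words of weight at most $\ell$. Let $\bx$ be one of them, with weight $j$ and decoding set $\mathcal D$. Put $t\eqdef e^{b(\ell)+c_0}$ and $L_k\eqdef\prod_{i=1}^kP_1(Y_i)/P_0(Y_i)$, where the $Y_i$ are i.i.d.\ with distribution $P_0$. Then
\[
1-\epsilon-tP_0^\pn(\mathcal D)\le P_\bx(\mathcal D)-tP_0^\pn(\mathcal D)\le\E[L_j-t]^+\stackrel{(a)}\le\E[L_\ell-t]^+\stackrel{(b)}\le\P(S^P_\ell>\log t).
\]
Here $(a)$ is Jensen's inequality, as $L_j=\E(L_\ell\mid Y_1,\dots,Y_j)$, and $(b)$ is a change of measure from $P_0$ to $P_1$. By~\eqref{eq:be}, $P_0^\pn(\mathcal D)\ge1/(t\sqrt\ell)$. The decoding sets of one key are disjoint, so $\tau M\le t\sqrt\ell$.
\end{IEEEproof}

\section{Covert communication with specific covertness metrics}
\label{sec:specific}

Let $d\eqdef\ell\sqrt{\chi/n}$. To each metric we attach a smooth function $h$ with $h(\omega\sqrt\chi)=\delta$ and $h'(\omega\sqrt\chi)>0$. For an integer $c$, set $\ell^-\eqdef\lfloor\omega\sqrt n\rfloor-c$ and $\ell^+\eqdef\lceil\omega\sqrt n\rceil+c$. Given any constant $C$, we can fix $c$ so that
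\begin{equation}
\label{eq:margin}
h(d)\le\delta-Cn^{-\frac12}\ \text{ for }\ell=\ell^-,\qquad h(d)\ge\delta+Cn^{-\frac12}\ \text{ for }\ell=\ell^+.
\end{equation}
We take $C$ large enough to absorb the $O(n^{-1/2})$ terms below, whose constants do not depend on $c$.

Note that $b(\ell^\pm)=b(\omega\sqrt n)+O(1)$. With $\ell=\ell^-$, the code of Theorem~\ref{th:ach} therefore has message length~\eqref{eq:main}. Since its length is $\ell D_P+O(n^{1/4})$, the hypothesis on $K$ holds under~\eqref{eq:keyach}, and for all $K\geq 1$ if $D_Q<D_P$. For achievability, it remains only to check that this code is covert.

Finally, $A\eqdef Q_1/Q_0-1$ is bounded, with $\E_{Q_0}A=0$ and $\E_{Q_0}A^2=\chi$. We have $Q_p=(1+pA)Q_0$, and hence
\begin{equation}
\label{eq:taylor}
g\eqdef\log\frac{Q_p}{Q_0}=pA-\frac{p^2A^2}2+O(p^3),\qquad n\D{Q_p}{Q_0}=n\E_{Q_p}g=\frac{d^2}2+O(n^{-\frac12}).
\end{equation}

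\subsection{Covertness in relative entropy}

Here $h(d)\eqdef d^2/2$. If the words of a code have average weight $m=qn$, the $n$ marginals of $\Ph$ average to $Q_q$. Taking the expectation of $\sum_i\log\frac{Q_q(z_i)}{Q_0(z_i)}$ under $\Ph$ gives the identity
\begin{equation}
\label{eq:pyth}
\D{\Ph}{Q_0^\pn}=\D{\Ph}{Q_q^\pn}+n\D{Q_q}{Q_0}.
\end{equation}

\begin{IEEEproof}[Achievability of Theorem~\ref{th:D}]
For the code of Theorem~\ref{th:ach} with $\ell=\ell^-$, \eqref{eq:margin}--\eqref{eq:pyth} give $\D{\Ph}{Q_0^\pn}=h(d)+O(n^{-1/2})\le\delta$.
\end{IEEEproof}

\begin{IEEEproof}[Converse of Theorem~\ref{th:D}]
Consider an $\epsilon$-reliable code with $\D{\Ph}{Q_0^\pn}\le\delta$ and average weight $m=qn$. By~\eqref{eq:margin}--\eqref{eq:pyth},
\[
n\D{Q_q}{Q_0}\le\delta<n\D{Q_{\ell^+/n}}{Q_0}.
\]
The map $q\mapsto\D{Q_q}{Q_0}$ is convex, nonnegative, and zero at $0$, hence nondecreasing. Thus $m<\ell^+$. Whenever $\ell\ge m$, Markov's inequality shows that a fraction at least $1/(\ell+1)$ of the words have weight at most $\ell$. Theorem~\ref{th:conv} then gives
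\begin{equation}
\label{eq:avg}
\log M\le b(\ell)+O(\log n)\qquad\text{if }\ell\ge m.
\end{equation}
The choice $\ell=\ell^+$ proves the upper bound in~\eqref{eq:main}.

Suppose now that $\log M=b(\omega\sqrt n)+O(\log n)$. Since $b'(\ell)\to D_P>0$, the inequality in~\eqref{eq:avg} is false for $\ell=\lfloor\omega\sqrt n-C'\log n\rfloor$ when the constant $C'$ is large. Hence $m\ge\omega\sqrt n-O(\log n)$. The mutual information between the pair (key, message) and the adversary's output is at most $\log(MK)$, so
\[
\log(MK)\ge\frac1{MK}\sum_{s,w}\D{Q_{\bx_{sw}}}{\Ph}=mD_Q-\D{\Ph}{Q_0^\pn}\ge\omega D_Q\sqrt n-O(\log n).
\]
Subtracting $\log M$ gives~\eqref{eq:keyconv}.
\end{IEEEproof}

This completes the proof of Theorem~\ref{th:D}. The other two metrics need one more lemma.

\subsection{Covertness in variational distance}

For real $t$, define the likelihood-ratio test $\calT_t\eqdef\{\bz:\sum_ig(z_i)>dt-d^2/2\}$.

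\begin{lemma}
\label{lm:test}
Uniformly in $t$,
\begin{equation}
\label{eq:roc}
Q_0^\pn(\calT_t)=Q(t)+O(n^{-\frac12}),\qquad Q_p^\pn(\calT_t)=Q(t-d)+O(n^{-\frac12}).
\end{equation}
If a fraction $\tau$ of the words of a code have weight at most $\ell$, then
\begin{equation}
\label{eq:detect}
\Ph(\calT_t)\ge Q(t-d)-\tau-O(n^{-\frac12}).
\end{equation}
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq:taylor}, the sum $\sum_ig(Z_i)$ has mean $-d^2/2+O(n^{-1/2})$ under $Q_0^\pn$ and $d^2/2+O(n^{-1/2})$ under $Q_p^\pn$. Its variance is $d^2+O(n^{-1/2})$ in both cases. The summands are $O(p)$, so the Berry--Esseen error is $O(np^3)=O(n^{-1/2})$. Since $d=\Theta(1)$, discarding the errors in the mean and variance changes the Gaussian tail by $O(n^{-1/2})$, uniformly in $t$. This proves~\eqref{eq:roc}.

By symmetry, $Q_\bx(\calT_t)$ depends only on $\wt(\bx)$, and so equals $\Pb(\calT_t)$ when $\wt(\bx)=\ell$. It is also nondecreasing in $\wt(\bx)$. Indeed, once all coordinates but one are fixed, $\calT_t$ becomes a set of the form $\{z:Q_1(z)/Q_0(z)>r\}$, and such a set is at least as likely under $Q_1$ as under $Q_0$. Therefore,
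\[
\Ph(\calT_t)\ge(1-\tau)\Pb(\calT_t)\ge Q_p^\pn(\calT_t)-\V{\Pb,Q_p^\pn}-\tau,
\]
and~\eqref{eq:detect} follows from~\eqref{eq:close} and~\eqref{eq:roc}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:V}]
Let $h(d)\eqdef Q(-d/2)-Q(d/2)$. The test $\calT_{d/2}$ is the set where $Q_p^\pn>Q_0^\pn$, so $\V{Q_p^\pn,Q_0^\pn}=h(d)+O(n^{-1/2})$ by~\eqref{eq:roc}. The code of Theorem~\ref{th:ach} has $\V{\Ph,Q_p^\pn}=O(n^{-1/2})$. For $\ell=\ell^-$, it is covert by the triangle inequality and~\eqref{eq:margin}.

For the converse, take $\ell=\ell^+$. By Lemma~\ref{lm:test}, any covert code satisfies
\[
\delta\ge\Ph(\calT_{d/2})-Q_0^\pn(\calT_{d/2})\ge h(d)-\tau-O(n^{-\frac12}).
\]
Then~\eqref{eq:margin} gives $\tau\ge n^{-1/2}$, and Theorem~\ref{th:conv} gives the upper bound in~\eqref{eq:main}.
\end{IEEEproof}

\subsection{Covertness in probability of missed detection}

\begin{IEEEproof}[Proof of Theorem~\ref{th:B}]
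Let $\Upsilon\eqdef Q^{-1}(\alpha)$ and $h(d)\eqdef Q(\Upsilon-d)-\alpha$. Covertness means that $\Ph(\calT)\le\alpha+\delta$ whenever $Q_0^\pn(\calT)\le\alpha$. With $\eta\eqdef e^{d\Upsilon-d^2/2}=O(1)$, the set $\calT_\Upsilon$ maximizes $Q_p^\pn(\calT)-\eta Q_0^\pn(\calT)$. Every $\calT$ with $Q_0^\pn(\calT)\le\alpha$ thus satisfies
\[
Q_p^\pn(\calT)\le Q_p^\pn(\calT_\Upsilon)+\eta\bigl(\alpha-Q_0^\pn(\calT_\Upsilon)\bigr)=\alpha+h(d)+O(n^{-\frac12}).
\]
Since $\V{\Ph,Q_p^\pn}=O(n^{-1/2})$, the code of Theorem~\ref{th:ach} with $\ell=\ell^-$ is covert by~\eqref{eq:margin}.

For the converse, take $\ell=\ell^+$ and use~\eqref{eq:roc} to choose $t=\Upsilon+O(n^{-1/2})$ with $Q_0^\pn(\calT_t)\le\alpha$. By~\eqref{eq:detect}, any covert code satisfies
\[
\alpha+\delta\ge\Ph(\calT_t)\ge\alpha+h(d)-\tau-O(n^{-\frac12}).
\]
Again $\tau\ge n^{-1/2}$, and Theorem~\ref{th:conv} gives the upper bound in~\eqref{eq:main}.
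\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

One constant-weight construction attains the second-order limit for all three metrics. It needs no expurgation because the overlap of two random words of weight $\Theta(\sqrt n)$ has bounded exponential moments. Our argument does not address the optimality of PPM itself, for which we refer to~\cite{TB,ZZL}. It also does not identify the second-order term of the key length: the bounds~\eqref{eq:keyach} and~\eqref{eq:keyconv} differ by $O(n^{1/4}\log n)$ when $D_Q\ge D_P$.

\end{document}
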